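\documentclass[pra,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\usepackage{amsthm}

\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\ket[1]{\ensuremath{|#1\rangle}}
\newcommand\bra[1]{\ensuremath{\langle#1|}}
\newcommand\iprod[2]{\ensuremath{\langle#1|#2\rangle}}
\newcommand\oprod[2]{\ensuremath{|#1\rangle\langle#2|}}
\newcommand\rank{\operatorname{rank}}
\newcommand\tr{\operatorname{tr}}
\newcommand\HH{\mathcal{H}}

\title{Optimal conclusive discrimination of $k$ states can be achieved locally with $\log_2(k-1)$ ebits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-way LOCC protocol that attains the global optimum in the conclusive discrimination of any $k$ multipartite pure states, for all prior probabilities and all local dimensions, when consecutive parties share a maximally entangled state of Schmidt rank $k-1$. The same resource serves for every other figure of merit, and no weaker resource is enough for one-way protocols. Thus the ``non-locality'' of a set of pure states is bounded by their number alone: two states need no entanglement, and three need at most one ebit per link.
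\end{abstract}

\maketitle

How well quantum states can be told apart depends on who holds them. Separated parties who use only local operations and classical communication (LOCC) may fail to identify orthogonal states, even when these are product states \cite{BDF+99}. Walgate \textit{et al.}\ \cite{WSHV00} showed that this never happens for \textit{two} orthogonal pure states, but it already happens for three Bell states \cite{GKR+01}. Shared entanglement always removes the difficulty, since Alice can teleport her system to Bob \cite{BBC+93}, though at a cost that grows with the dimension of her system. As two states cost nothing in any dimension, one may suspect that the cost can be bounded by the \textit{number} of states, and ask for the exact bound.

For non-orthogonal states, one usually either minimizes the probability of error or asks for conclusive (unambiguous) discrimination, in which errors are forbidden and the answer ``don't know'' should be as rare as possible. The case of two pure states in finite dimensions is well understood. Virmani \textit{et al.}\ \cite{VSPM01} proved that LOCC attains the minimum error. Chen and Yang \cite{CY02} proved that it attains the conclusive optimum for equal priors, and Ji, Cao and Ying \cite{JCY05} did so for arbitrary priors. Hayashi \textit{et al.}\ \cite{HHH08} extended this to all measurements with three rank-one elements on a two-dimensional subspace, and Croke \cite{Crok22} to all measurements on such a subspace. Recently, George and Alhejji \cite{GA26} treated two orthogonal states in infinite dimensions.

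Less is known for $k\ge3$ states. The entanglement needed has been found for certain complete bases \cite{BHN18}, and for identifying generic states with nonzero probability \cite{LJ22}. Blume-Kohout \textit{et al.}\ \cite{BCZ12} reached the global optimum for $k$ matrix product states of bond dimension $D$ by passing a $kD$-level system from party to party. Exact state merging \cite{YM19} also gives bounds that depend on the structure of the states. Approximate merging \cite{HOW07,Bert09} costs $\log_2k+O(\log(1/\epsilon))$ ebits, but it leaves an error $\epsilon$, which conclusive discrimination does not tolerate. In this paper we show that a maximally entangled state of Schmidt rank $k-1$ between consecutive parties, that is, $\log_2(k-1)$ ebits per link, lets one-way LOCC perform \textit{exactly} any measurement on the span of any $k$ pure states, in finite or infinite dimensions. For every $k$, no weaker resource does this with one-way communication, and two-way communication can save at most half of the ebits. The results on two states listed above are the case $k=2$. We also obtain the exact one-way cost when the number and the ranks of the measurement operators are prescribed, and apply it to mixed states.

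We first recall the global problem. Let $\ket{\psi_a}$ be prepared with probability $s_a$, where $a=1,\dots,k$, and let $S$ be the span of these states. A measurement enters only through its compression to $S$, so we may describe it by a positive operator-valued measure (POVM) on $S$. The optimal probability of conclusive discrimination is
\begin{equation}\label{eq:global}
P_{max}=\max\sum_{a=1}^k s_a\bra{\psi_a}E_a\ket{\psi_a},
\end{equation}
taken over POVMs $E_1,\dots,E_{k+1}$ with $\bra{\psi_a}E_b\ket{\psi_a}=0$ for all distinct $a,b\le k$. The last outcome means ``don't know''. A closed formula is known for $k=2$ \cite{Ivan87,Diek88,Pere88,JS95}, and the general problem is discussed in Ref.~\cite{Chef98}. We need only the fact that the maximum is attained, which follows from compactness.

The local protocols we use are as follows. There are $n$ parties, in any prescribed order, with separable Hilbert spaces $\HH_1,\dots,\HH_n$. In a protocol of \textit{width} $r$, the first party performs a measurement with at most countably many Kraus operators $L_i:\HH_1\to\mathbb{C}^r$, and passes the outcome and the $r$-level output to the second party. The second party does the same on $\mathbb{C}^r\otimes\HH_2$, and so on. Each measurement may depend on all earlier outcomes, and the last party announces the result. Width one is ordinary one-way LOCC. By teleportation, a protocol of width $r$ can be run by one-way LOCC if each pair of consecutive parties shares
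\begin{equation*}
\ket{\Phi_r}=\frac{1}{\sqrt r}\sum_{x=1}^r\ket{x}\ket{x}.
\end{equation*}
A protocol \textit{realizes} a POVM $\{E_j\}$ on $S$ if it gives the result $j$ with probability $\bra{\psi}E_j\ket{\psi}$ for every state $\ket{\psi}\in S$.

Fix integers $k,m\ge2$ and $e_1,\dots,e_m\ge1$, and put
\begin{equation}\label{eq:R}
N=\max\Big\{\sum_{j\ne l}k_jk_l\;:\;0\le k_j\le e_j,\ \sum_{j=1}^m k_j\le k\Big\},\qquad
R=\big\lfloor\sqrt{N+1}\big\rfloor,
\end{equation}
where the $k_j$ are integers and the first sum runs over ordered pairs. With $\kappa=\sum_jk_j$, that sum equals $\kappa^2-\sum_jk_j^2\le\kappa^2-\kappa$. Hence $N+1\le k^2-k+1<k^2$, and
\begin{equation}\label{eq:k-1}
R\le k-1.
\end{equation}
Equality holds when $m\ge k$, because then $N=k^2-k$. Our aim is to prove the following two statements.

\begin{theorem}\label{thm:upper}
Let $S\subseteq\HH_1\otimes\cdots\otimes\HH_n$ have dimension at most $k$. Every POVM $E_1,\dots,E_m$ on $S$ with $\rank E_j\le e_j$ is realized by a protocol of width $R$. In particular, width $k-1$ suffices for every POVM on $S$ with finitely many outcomes, and it suffices to attain $P_{max}$ for any $k$ pure states with any prior probabilities.
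\end{theorem}

\begin{theorem}\label{thm:lower}
For every choice of $k$ and $e_1,\dots,e_m$, there are a subspace $S$ of a finite-dimensional bipartite system and a POVM as in Theorem~\ref{thm:upper} with the following property. A finite-dimensional shared state $\tau$, pure or mixed, allows this POVM to be realized by one-way LOCC from Alice to Bob if and only if such operations can convert $\tau$ into $\ket{\Phi_R}$ with certainty. For $m=k$ and $e_1=\dots=e_k=1$, the POVM is the perfect discrimination of $k$ orthogonal states and $R=k-1$.
\end{theorem}

Several of our tools come from earlier work. The idea that Alice only has to leave the measurement in a form which Bob can complete underlies Refs.~\cite{JCY05,Crok22}. Bounding the rank of a positive operator by counting linear constraints is a method of Barvinok \cite{Barv95} and Pataki \cite{Pata98}. For orthogonal states, such a count was used in Refs.~\cite{Cohe08,LW23} to decide when a party can make a nontrivial measurement at all. What we add is to apply the count to Alice's operator and all the elements of the target POVM together. We begin with a standard fact on completing a measurement (see, e.g., Ref.~\cite{AO08}).

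\begin{lemma}\label{lem:complete}
Let $K$ be a linear map from $S$ into a Hilbert space, and let $M_1,\dots,M_m$ be positive operators on $S$ with $\sum_jM_j=K^\dagger K$. There is a POVM $\{F_j\}$ on the subspace $KS$ such that $K^\dagger F_jK=M_j$ and $\rank F_j\le\rank M_j$.
\end{lemma}

\begin{proof}
The map $K$ is a bijection from the support of $K^\dagger K$ onto $KS$. Let $J$ be its inverse and put $F_j=J^\dagger M_jJ$. Then $\sum_jF_j=(KJ)^\dagger KJ$ is the identity on $KS$. Also, $JK$ is the projector onto the support of $K^\dagger K$, which contains the support of each $M_j$. Hence $K^\dagger F_jK=M_j$.
\end{proof}

Consider two parties first. Let $V:S\to\HH_A\otimes\HH_B$ be the inclusion. An operator $X$ on Alice's side is seen on $S$ as
\begin{equation}
\Lambda(X)=V^\dagger(X\otimes I_B)V.
\end{equation}
The map $\Lambda$ is linear and positive, and $\Lambda(I_A)=I_S$. We call a tuple $(A;M_1,\dots,M_m)$ \textit{balanced} if $A$ is a positive operator on $\HH_A$, the $M_j$ are positive operators on $S$ with $\rank M_j\le e_j$, and
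\begin{equation}\label{eq:balanced}
\Lambda(A)=\sum_{j=1}^mM_j.
\end{equation}
Here $A$ stands for one outcome of Alice's measurement, and $M_j$ for the part of $E_j$ that is to be supplied after this outcome. The tuple $(I_A;E_1,\dots,E_m)$ is balanced. The next lemma is the main step in breaking it into pieces of small rank.

\begin{lemma}\label{lem:split}
A balanced tuple whose first entry has finite rank is a finite sum of balanced tuples whose first entries have rank at most $R$.
\end{lemma}

\begin{proof}
Let $T=(A;M_1,\dots,M_m)$ be balanced, and write $r=\rank A$, $r_j=\rank M_j$ and $\kappa=\rank\Lambda(A)$. Suppose that $r>R$, so that $r^2\ge N+2$. We have $\kappa\le k$, and Eq.~(\ref{eq:balanced}) gives $\kappa\le\sum_jr_j$. We can therefore choose integers $0\le k_j\le r_j$ with $\sum_jk_j=\kappa$. They are admissible in Eq.~(\ref{eq:R}), so
\begin{equation}\label{eq:count}
\kappa^2-\sum_jr_j^2\le\kappa^2-\sum_jk_j^2\le N.
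\end{equation}

Consider the tuples $Z=(X;Y_1,\dots,Y_m)$ of Hermitian operators in which $X$ is supported on the support of $A$, and each $Y_j$ on the support of $M_j$. They form a real vector space of dimension $r^2+\sum_jr_j^2$. For each such $Z$ there is a $c>0$ with $-cA\le X\le cA$ and $-cM_j\le Y_j\le cM_j$ for all $j$. It follows that
\begin{equation*}
-2c\,\Lambda(A)\le\Lambda(X)-\sum_jY_j\le2c\,\Lambda(A),
\end{equation*}
so the Hermitian operator in the middle is supported on the support of $\Lambda(A)$. The equation
\begin{equation}\label{eq:direction}
\Lambda(X)=\sum_jY_j
\end{equation}
thus imposes at most $\kappa^2$ real linear conditions on $Z$. By Eq.~(\ref{eq:count}), its solutions form a space of dimension at least
\begin{equation*}
r^2+\sum_jr_j^2-\kappa^2\ge r^2-N\ge2.
\end{equation*}

Choose a solution $Z$ that is not a multiple of $T$. Regard $A^{-1/2}XA^{-1/2}$ as an operator on the support of $A$, and $M_j^{-1/2}Y_jM_j^{-1/2}$ as an operator on the support of $M_j$, omitting those $j$ with $M_j=0$. Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest among all their eigenvalues. Since $Z$ is not a multiple of $T$, we have $\lambda_-<\lambda_+$, and
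\begin{equation}\label{eq:split}
T=\frac{Z-\lambda_-T}{\lambda_+-\lambda_-}+\frac{\lambda_+T-Z}{\lambda_+-\lambda_-}.
\end{equation}
In both terms, every entry is positive and is supported within the support of the corresponding entry of $T$. Together with Eq.~(\ref{eq:direction}), this shows that both terms are balanced. In each term at least one entry has lost rank, because $\lambda_-$ and $\lambda_+$ are eigenvalues.

We repeat this splitting on every term whose first entry still has rank greater than $R$. Each of the two new terms has a smaller total rank $r+\sum_jr_j$ than the term it came from, so the procedure ends after finitely many steps.
\end{proof}

If $\HH_A$ is finite-dimensional, Lemma~\ref{lem:split} applies directly to $(I_A;E_1,\dots,E_m)$. Otherwise Alice can first make her system finite-dimensional by a measurement that reveals nothing about the state. Both cases are covered by the following lemma.

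\begin{lemma}\label{lem:expansion}
There are at most countably many balanced tuples $(A_i;M_{i1},\dots,M_{im})$ such that
\begin{equation}\label{eq:expansion}
\rank A_i\le R,\qquad\sum_iA_i=I_A,\qquad\sum_iM_{ij}=E_j,
\end{equation}
where the sums converge strongly. If $\HH_A$ is finite-dimensional, finitely many tuples suffice.
\end{lemma}

\begin{proof}
Only infinite-dimensional $\HH_A$ remains to be treated. It is enough to find positive operators $D_1,D_2,\dots$ of finite rank with
\begin{equation}\label{eq:D}
\sum_{l=1}^\infty D_l=I_A,\qquad\Lambda(D_l)=2^{-l}I_S,
\end{equation}
since Lemma~\ref{lem:split} then applies to each tuple $(D_l;2^{-l}E_1,\dots,2^{-l}E_m)$.

Take an orthonormal basis $\ket{1},\ket{2},\dots$ of $\HH_A$ and put $v_x=\Lambda(\oprod{x}{x})$, so that $\sum_xv_x=I_S$. The real span of all the $v_x$ is finite-dimensional, so it is spanned by $v_1,\dots,v_g$ for some $g$. Suppose that $D_1,\dots,D_{l-1}$ have been chosen and that
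\begin{equation*}
I_A-\sum_{l'<l}D_{l'}=\sum_xw_x\oprod{x}{x},\qquad0<w_x\le1,\qquad\sum_xw_xv_x=2^{1-l}I_S.
\end{equation*}
For $l=1$ this holds with $w_x=1$. The tail $\sum_{x>h}w_xv_x$ lies in the real span of $w_1v_1,\dots,w_gv_g$ and tends to zero as $h\to\infty$. For a large enough $h\ge\max(g,l)$ we can therefore write
\begin{equation*}
\sum_{x>h}w_xv_x=\sum_{x\le g}c_xw_xv_x,\qquad-\tfrac12\le c_x\le\tfrac12.
\end{equation*}
Put $c_x=0$ for $g<x\le h$ and define
\begin{equation*}
D_l=\frac12\sum_{x\le h}(1+c_x)w_x\oprod{x}{x}.
\end{equation*}
Then $\Lambda(D_l)=\frac12\sum_xw_xv_x=2^{-l}I_S$. Subtracting $D_l$ multiplies each $w_x$ with $x\le h$ by a factor between $1/4$ and $3/4$ and leaves the others unchanged, so the construction can continue. A given $w_x$ is reduced in this way at every step $l\ge x$. It therefore tends to zero, and Eq.~(\ref{eq:D}) follows.
\end{proof}

We can now give the protocol for two parties. As $\rank A_i\le R$, we can write $A_i=L_i^\dagger L_i$ with $L_i:\HH_A\to\mathbb{C}^R$. Alice performs the measurement with Kraus operators $L_i$ and sends the outcome $i$ and the $R$-level output to Bob. If the initial state was $\ket{\psi}\in S$, Bob now holds the whole of the unnormalized state $K_i\ket{\psi}$, where
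\begin{equation}
K_i=(L_i\otimes I_B)V,\qquad K_i^\dagger K_i=\Lambda(A_i)=\sum_jM_{ij}.
\end{equation}
He performs the POVM $\{F_{ij}\}_j$ on $K_iS$ given by Lemma~\ref{lem:complete}, extended in any way to the orthogonal complement, and announces $j$.

The probability of the result $j$ is
\begin{equation}\label{eq:prob}
\sum_i\bra{\psi}K_i^\dagger F_{ij}K_i\ket{\psi}=\sum_i\bra{\psi}M_{ij}\ket{\psi}=\bra{\psi}E_j\ket{\psi},
\end{equation}
so the protocol realizes $\{E_j\}$. If we take for $\{E_j\}$ an optimal POVM in Eq.~(\ref{eq:global}), the protocol never gives a wrong answer, and it succeeds with probability
\begin{equation}
\sum_{a=1}^ks_a\bra{\psi_a}E_a\ket{\psi_a}=P_{max}.
\end{equation}

For \textit{multipartite} states we use induction on $n$, the case $n=1$ being trivial. The first party acts as Alice does above, with $\HH_B=\HH_2\otimes\cdots\otimes\HH_n$, and sends her output to the second party. After outcome $i$, it remains to realize $\{F_{ij}\}_j$ on
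\begin{equation*}
K_iS\subseteq(\mathbb{C}^R\otimes\HH_2)\otimes\HH_3\otimes\cdots\otimes\HH_n.
\end{equation*}
This subspace has dimension at most $k$, and $\rank F_{ij}\le e_j$ by Lemma~\ref{lem:complete}. The remaining $n-1$ parties can therefore do so with the same width $R$, and Eq.~(\ref{eq:prob}) still holds. Together with Eq.~(\ref{eq:k-1}), this proves Theorem~\ref{thm:upper}.

The construction also says something when no entanglement is available. Let each party in turn play the role of Alice, against all the other systems, but keep the output. Then one-way LOCC alone reduces every local system to $k-1$ levels, and the target POVM can still be completed by a joint measurement on these small systems. For $k=2$ nothing quantum is left, which explains why two states can be discriminated optimally by LOCC.

We turn to Theorem~\ref{thm:lower}. We need states about which Alice can learn nothing without spoiling the discrimination. For $k$ orthogonal states that are all to be distinguished, such sets are known \cite{Cohe08,CLZ23}. The following construction covers all the rank patterns in Eq.~(\ref{eq:R}).

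\begin{lemma}\label{lem:rigid}
Let $k_1,\dots,k_m$ attain the maximum in Eq.~(\ref{eq:R}), and divide the labels $1,\dots,\kappa$, where $\kappa=\sum_jk_j$, into classes of sizes $k_1,\dots,k_m$. There are orthonormal states $\ket{\psi_1},\dots,\ket{\psi_\kappa}$ in $\mathbb{C}^R\otimes\mathbb{C}^{\kappa R}$ such that the only operators $X$ on $\mathbb{C}^R$ with
\begin{equation}\label{eq:rigid}
\bra{\psi_a}X\otimes I\ket{\psi_b}=0\quad\text{for all $a,b$ in different classes}
\end{equation}
are the multiples of the identity.
\end{lemma}

\begin{proof}
Since $N\ge R^2-1$, there are traceless Hermitian $R\times R$ matrices $Q_1,\dots,Q_N$ that span all traceless matrices. There are $N/2$ pairs $a<b$ in different classes. For the $t$-th pair put
\begin{equation*}
W_{ab}=Q_{2t-1}+\mathrm{i}\,Q_{2t},\qquad W_{ba}=Q_{2t-1}-\mathrm{i}\,Q_{2t},
\end{equation*}
and put $W_{ab}=0$ when $a$ and $b$ are in the same class. The block matrix $W=(W_{ab})$ is Hermitian, so $(I+\epsilon W)/R$ is positive for a small $\epsilon>0$. It is then the Gram matrix of some vectors $\ket{\eta_{ax}}\in\mathbb{C}^{\kappa R}$, that is,
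\begin{equation*}
\iprod{\eta_{ax}}{\eta_{by}}=\frac1R\big[\delta_{ab}\delta_{xy}+\epsilon(W_{ab})_{xy}\big].
\end{equation*}
The vectors $\ket{\psi_a}=\sum_{x=1}^R\ket{x}\ket{\eta_{ax}}$ satisfy
\begin{equation}
\bra{\psi_a}X\otimes I\ket{\psi_b}=\frac1R\big[\delta_{ab}\tr X+\epsilon\tr(X^TW_{ab})\big].
\end{equation}
Taking $X=I$ shows that they are orthonormal. If $X$ satisfies Eq.~(\ref{eq:rigid}), then $\tr(X^TQ_t)=0$ for all $t$, so $X$ is a multiple of the identity.
\end{proof}

Let $S$ be the span of these states, and let $E_j$ project onto the span of the $j$-th class. If $\tau$ can be converted into $\ket{\Phi_R}$, this POVM can be realized by Theorem~\ref{thm:upper}. Conversely, suppose that one-way LOCC realizes it with the help of a state $\tau=\sum_u\oprod{\tau_u}{\tau_u}$ on systems $A'B'$. Refining Alice's measurement can only help Bob, so we may assume that her POVM on $AA'$ has rank-one elements $\oprod{\alpha_i}{\alpha_i}$. Define maps from $A$ to $B'$ by
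\begin{equation*}
L_{iu}\ket{x}=\big(\bra{\alpha_i}_{AA'}\otimes I_{B'}\big)\ket{x}_A\ket{\tau_u}_{A'B'}.
\end{equation*}
They satisfy $\sum_{i,u}L_{iu}^\dagger L_{iu}=I$. Given $\ket{\psi_a}$ and the outcome $i$, Bob holds a mixture over $u$ of the vectors $(L_{iu}\otimes I)\ket{\psi_a}$. He identifies the class of $a$ with certainty, so mixtures from different classes have orthogonal supports. Hence $X=L_{iu}^\dagger L_{iv}$ satisfies Eq.~(\ref{eq:rigid}), and Lemma~\ref{lem:rigid} gives
\begin{equation}\label{eq:KL}
L_{iu}^\dagger L_{iv}\propto I\quad\text{for all }i,u,v.
\end{equation}
By the theorem of Knill and Laflamme \cite{KL97}, an operation whose Kraus operators $\{L_{iu}\}_u$ obey Eq.~(\ref{eq:KL}) is undone, on every input state, by a recovery channel acting on its output. Thus Alice's measurement, followed by a correction on $B'$ that depends on $i$, teleports an arbitrary $R$-level system. Applying it to one half of a locally prepared $\ket{\Phi_R}$ converts $\tau$ into $\ket{\Phi_R}$. This proves Theorem~\ref{thm:lower}.

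LOCC cannot increase the Schmidt rank, so no protocol of width less than $R$ works for these states. If we give them to two consecutive parties out of $n$, and give fixed states to the others, we see that no single link in Theorem~\ref{thm:upper} can be made narrower, however wide the others are. Nor does it help to choose the sender. Cohen \cite{Cohe08} proved that for almost every set of $d+1$ orthogonal states in $\mathbb{C}^d\otimes\mathbb{C}^d$, every local measurement that preserves their orthogonality has POVM elements proportional to the identity. The solutions of Eq.~(\ref{eq:rigid}) are closed under adjoints, and a Hermitian solution $X$ gives such a measurement with elements $(I\pm\epsilon X)/2$. These sets therefore have the property of Lemma~\ref{lem:rigid} on both sides, with $R=d=k-1$ and one state in each class.

Width $k-1$ is needed for non-orthogonal states as well. Let $k\ge3$, fix positive priors, and take the $k$ states of Lemma~\ref{lem:rigid} with $R=k-1$. Consider the tuples
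\begin{equation*}
\big(R\,(L^\dagger\otimes I)F_a(L\otimes I)\big)_{a=1}^k,
\end{equation*}
where $L:\mathbb{C}^R\to\mathbb{C}^{k-2}$ has $\tr L^\dagger L=1$ and $\{F_a\}$ is a POVM. They form a compact set in a finite-dimensional space, so their convex hull is compact. The $k$-outcome measurements of width $k-2$ are exactly the points of this hull whose entries sum to the identity. Their best probability of a correct guess is therefore attained, and by Theorem~\ref{thm:lower} it equals $1-\delta$ with $\delta>0$. For all sufficiently close sets of $k$ states in the same space it stays below $1-\delta/2$, and so does the success probability of every conclusive protocol of that width. On the other hand, $P_{max}$ is at least the smallest eigenvalue $\lambda$ of the Gram matrix of the states, as one sees by taking $E_a=\lambda\oprod{\tilde\psi_a}{\tilde\psi_a}$ with $\{\ket{\tilde\psi_a}\}$ the dual basis. This eigenvalue tends to one as the states become orthonormal. Thus width $k-2$ fails to attain $P_{max}$ on an open set of states.

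The bound of Theorem~\ref{thm:lower} concerns one-way communication. A weaker bound holds for all LOCC protocols, and even for separable measurements, whose elements are sums of positive product operators. It rests on the product-vector argument of Chefles \cite{Chef04}, as used with shared entanglement in Ref.~\cite{LJ22}.

\begin{lemma}\label{lem:twoway}
If $r(r+1)/2\le k$, there are $k$ orthogonal bipartite states, one of which cannot be conclusively identified with nonzero probability by any separable measurement assisted by a pure state of Schmidt rank less than $r$.
\end{lemma}

\begin{proof}
In $\mathbb{C}^k\otimes\mathbb{C}^k$ take the states
\begin{equation*}
\ket{\phi_t}=\frac1{\sqrt r}\sum_{x=1}^re^{2\pi\mathrm{i}tx/r}\ket{x}\ket{x}\quad(0\le t<r),\qquad\ket{x}\ket{y}\quad(1\le y<x\le r),
\end{equation*}
and complete them to an orthonormal set of $k$ states. Suppose that a separable measurement assisted by $\ket{\tau}_{A'B'}$ identifies $\ket{\phi_0}$ conclusively with nonzero probability. The corresponding element is a sum of terms $\oprod{\alpha}{\alpha}_{AA'}\otimes\oprod{\beta}{\beta}_{BB'}$. For at least one term, the vector
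\begin{equation*}
\ket{\chi}_{AB}=\bra{\tau}_{A'B'}\big(\ket{\alpha}_{AA'}\ket{\beta}_{BB'}\big)
\end{equation*}
has nonzero overlap with $\ket{\phi_0}$ and is orthogonal to all the other states. The upper left $r\times r$ block of its coefficient matrix is then triangular, with equal nonzero diagonal entries. Hence $\ket{\chi}$ has Schmidt rank at least $r$. But inserting the Schmidt decomposition of $\ket{\tau}$ shows that the Schmidt rank of $\ket{\chi}$ is at most that of $\ket{\tau}$.
\end{proof}

The largest $r$ allowed in Lemma~\ref{lem:twoway} satisfies $k-1\le(r+1)(r+2)/2-2\le r^2$. So a maximally entangled state that serves for all sets of $k$ states must carry at least $\frac12\log_2(k-1)$ ebits, however many rounds of communication are used. For $k=3$ the lemma gives $r=2$, which matches Theorem~\ref{thm:upper}.

The theorems also apply to two \textit{mixed} states $\rho$ and $\sigma$ of ranks $p$ and $q$, whose supports span a subspace $S$ of dimension at most $k=p+q$. The minimum-error measurement projects onto the positive and negative eigenspaces of $s_1\rho-s_2\sigma$ \cite{Hels76}, which have dimensions at most $p$ and $q$. The kernel of this operator in $S$ can be divided between the two outcomes without exceeding these ranks. Thus $N=2pq$, and width
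\begin{equation}
\big\lfloor\sqrt{2pq+1}\big\rfloor
\end{equation}
attains the minimum error. The uniform mixtures of the two classes in Lemma~\ref{lem:rigid} show that this is the exact worst-case width for every $p$ and $q$. Conclusive discrimination of $\rho$ and $\sigma$ has three outcomes, so $N\le2k^2/3$, and its optimum is attained with width at most $\sqrt{2(p+q)^2/3+1}$.

In summary, the worst-case entanglement cost of discriminating $k$ pure states optimally by one-way LOCC is exactly $\log_2(k-1)$ ebits per link. This amount suffices whatever the priors, the local dimensions, the number of parties and the entanglement of the states. Since the protocol reproduces the whole POVM, it suffices for every figure of merit that is computed from the outcome probabilities.

We have not determined the cost under two-way communication for $k\ge4$. For two parties, the smallest Schmidt rank of a resource that serves for all sets of $k$ states lies between $\lfloor(\sqrt{8k+1}-1)/2\rfloor$ and $k-1$, by Lemma~\ref{lem:twoway} and Theorem~\ref{thm:upper}. The first open case is whether one ebit and two-way communication are enough for any four states.

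\end{document}
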